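# What decides between propagation and mitigation of extreme events in multiplex neuronal networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two-layer FitzHugh–Nagumo networks have suggested that the direction of interlayer coupling decides the fate of extreme events: one-way coupling spreads them and two-way coupling removes them. We show analytically that this rule is false in general. For electrical coupling we derive a quantitative criterion for mitigation by amplitude death, valid for any network size and undirected topology. It compares the growth rate of a single neuron with the power that parameter mismatch dissipates in the links. It has explicit error terms and is asymptotically exact for strong coupling. When one layer is uncoupled, feedback multiplies the dissipation by at least one plus the ratio of the interlayer strengths. For the 101-neuron layers used in the simulations, we prove that the rest state is stable for every symmetric coupling of at least 0.05, and unstable when the feedback is weak or very strong. We also show that two-way coupling can preserve or create extreme events. Finally, we derive transfer laws whose signs agree with those of the propagated events.

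## I. Introduction

Extreme events (EE) are rare, recurrent and large excursions of a collective observable. In neuronal networks they serve as a model of the excessive synchrony seen in epileptic seizures. Ansmann *et al.* [1] found such events in diffusively coupled, nonidentical FitzHugh–Nagumo (FHN) neurons. Karnatak *et al.* [2] traced them to an interior crisis that follows a Hopf bifurcation of the rest state.

Shashangan *et al.* [3] coupled this network, node by node, to a second layer. Unidirectional coupling carried the events into that layer. Symmetric bidirectional coupling suppressed them, and excitatory electrical coupling above about 0.05 produced amplitude death. The outcome was the same for four topologies of the second layer, and the authors concluded that only the direction of the coupling matters. Later work controlled the events with a single driving neuron [4] and related their onset in monolayers to the algebraic connectivity [5]. These results are all numerical, and none says when feedback will succeed.

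We address three questions. (i) What signal does a driven layer receive? (ii) Does bidirectional coupling always mitigate EE? (iii) If not, which quantity decides whether the network can come to rest?

Our main results, Theorems 3 and 4, answer the third question, first for arbitrary networks and then for the parameters of Ref. [3]. Theorem 2 answers the second question in the negative. Lemma 1 and Theorem 1 answer the first.

Several ingredients are known. Mismatch-induced amplitude death was analyzed for pairs and globally coupled populations in Ref. [6], and Ref. [7] is a recent study of stabilization by disorder. A quadratic form of the mismatch in the inverse Laplacian appears in the theory of phase synchronization [8]. Lemma 1 uses the standard contraction estimate for FHN neurons [9]. Theorem 2 applies the blended-dynamics idea [10] and the averaging of layer Laplacians [11]. To our knowledge, the two-sided criterion, its consequences for the multiplex and the transfer laws are new.

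Section II defines the model. Sections III and IV treat unidirectional and bidirectional coupling. Section V specializes to the network of Ref. [3], and Sec. VI gives the mechanism and proves the main results. Section VII concludes. Bidirectional chemical coupling is treated in the Appendix.

## II. Model and measures

Layer $l=1,2$ has potentials $x_l\in\mathbb R^N$ and recovery variables $y_l\in\mathbb R^N$. With $l'$ denoting the other layer,

$$
\dot x_l=f(x_l)-y_l-L_lx_l+\eta_l\,h(x_l,x_{l'}),\qquad \dot y_l=Bx_l-cy_l. \tag{1}
$$

Here $f(x)=x(a-x)(x-1)$ and $h$ act componentwise, and $B=\mathrm{diag}(b_i)$. Each $L_l$ is the Laplacian of an undirected graph with nonnegative weights. Layer 2, the *source*, is connected, while $L_1$ may vanish. Electrical coupling is $h(x,z)=z-x$. Chemical coupling is

$$h(x,z)=(V-x)\Gamma(z),\qquad V=2,\qquad \Gamma(z)=\big[1+e^{-10(z+1/4)}\big]^{-1}.$$

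We write

$$\alpha=-a,\qquad \mu=\alpha-c,\qquad M=\max f'=(1-a+a^2)/3 .$$

We assume that $c>0$, that $\mu>0$, and that the $b_i$ are not all equal and exceed $c(1-a)^2/4$. In particular $b_i>c\alpha$, so an isolated neuron is unstable at the origin.

The **reference network** of Refs. [1,3] has $N=101$, $a=-0.02651$, $c=0.02$, and $b_i$ equally spaced in $[0.006,0.014]$. Its source layer is complete, with link weight $\epsilon_2=0.00128$. Thus $\mu=0.00651$ and $M<0.3425$, and the nonzero eigenvalue of $L_2$ is $K=0.12928$.

Choose $r$ so large that $\mp f(\pm r)>rb_{\max}/c$. The box

$$\mathcal B=\{|x_i|\le r,\ |y_i|\le rb_i/c\}$$

is forward invariant for an isolated layer, as one sees by checking its faces. The same holds for both layers under electrical coupling with $\eta_l\ge0$. We use the normalized product $\langle u,v\rangle=N^{-1}\sum_i\bar u_iv_i$, so the mean fields obey $|\bar x_1-\bar x_2|\le\|x_1-x_2\|$.

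To count events, let $\mathcal N(s;u,v)$ be the number of passages of a signal $s(t)$ from below $u$ to above $v$ in a given time window. The upper level may be the usual peak-over-threshold level. If $|s-\tilde s|\le\delta<(v-u)/2$ on the window, then

$$
\mathcal N(s;u-\delta,v+\delta)\le\mathcal N(\tilde s;u,v)\le\mathcal N(s;u+\delta,v-\delta). \tag{2}
$$

Uniform closeness therefore transfers every event that clears the levels with margin $\delta$.

## III. Unidirectional interaction

### A. Excitatory electrical coupling

We allow feedback in the first estimate because it is needed again in Sec. IV. Put $\eta_s=\eta_1+\eta_2$, $e=x_1-x_2$ and $w=y_1-y_2$.

**Lemma 1.** *Let the coupling be electrical, with $\eta_1,\eta_2\ge0$ and $\gamma=\eta_s-M>c$. Let $G=\sup_t\|(L_2-L_1)x_2\|$. Then*

$$
\limsup_{t\to\infty}\|e\|\le\frac G\gamma\left(1+\sqrt{\frac{b_{\max}}{4c(\gamma-c)}}\right). \tag{3}
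$$

*If the layers start in the same state, the bound holds for all $t\ge0$.*

*Proof.* Subtraction gives

$$\dot e=f(x_1)-f(x_2)-w-(\eta_s+L_1)e+(L_2-L_1)x_2,\qquad \dot w=Be-cw .$$

The cross terms cancel in the derivative of $W=\|e\|^2+\|B^{-1/2}w\|^2$, so

$$
\tfrac12\dot W\le-\gamma\|e\|^2+G\|e\|-c\|B^{-1/2}w\|^2. \tag{4}
$$

The right side is at most $-cW+G^2/[4(\gamma-c)]$. Hence $\limsup\|w\|^2\le b_{\max}G^2/[4c(\gamma-c)]$. Inserting this in $\frac{d}{dt}\|e\|\le-\gamma\|e\|+\|w\|+G$ gives (3). If $W(0)=0$, both bounds hold from the start. ∎

For the reference network with $L_1=0$, $\eta_1=1$ and $\eta_2=0$, the two mean fields eventually differ by at most 0.30 times the supremum over time of the spatial standard deviation of $x_2$.

### B. Inhibitory and chemical coupling

**Theorem 1.** *Let $\eta_2=0$ and $g=|\eta_1|$. Let $L_1$ be arbitrary, and let $z=x_2(t)$ be any source trajectory in $\mathcal B$. For large $g$, the following laws hold on open sets of initial states of layer 1.*

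*(a) Electrical coupling, $\eta_1<0$, with any prescribed signs $\varsigma_i=\pm1$:*
$$x_{i,1}-\varsigma_i\sqrt g\simeq(1+a-z_i)/2 .$$

*(b) Chemical coupling, $\eta_1>0$:*
$$g(V-x_{i,1})\simeq\big[b_iV/c-f(V)\big]/\Gamma(z_i).$$

*(c) Chemical coupling, $\eta_1<0$:*
$$x_{i,1}/\sqrt g\simeq-\sqrt{\Gamma(z_i)} .$$

*Here $\simeq$ means that the upper limit of the absolute difference, as $t\to\infty$, is $O(g^{-1/2})$.*

*Proof.* Denote the left side by $\xi_i$ and the right side by $\varphi_i(t)$. In $\mathcal B$, both $\varphi_i$ and $\dot\varphi_i$ are bounded, and $\Gamma(z_i)\ge\Gamma_0=\Gamma(-r)>0$. Consider the tube

$$|\xi_i-\varphi_i|\le\tfrac12\sqrt{\Gamma_0},\qquad y_{i,1}\in(b_i/c)I_i .$$

Here $I_i$ is the interval of values of $x_{i,1}$ that the first inequality allows for $|z_i|\le r$. The flow cannot leave through the $y$ faces.

In cases (a) and (c), $x_1$ and $y_1$ are $O(\sqrt g)$ in the tube. In case (b), $x_{i,1}=V+O(1/g)$ and $y_{i,1}=b_iV/c+O(1/g)$. Substitution in (1) gives

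$$\dot\xi_i=-gk_i(\xi_i-\varphi_i)+O(\sqrt g),$$

where $k_i$ equals $2$, $\Gamma(z_i)$ and $\xi_i\big(\xi_i-\sqrt{\Gamma(z_i)}\big)$ in the three cases. In each case $k_i\ge k_0>0$ in the tube, so

$$\tfrac{d}{dt}|\xi_i-\varphi_i|\le-gk_0|\xi_i-\varphi_i|+O(\sqrt g).$$

For large $g$ the tube is therefore invariant, and the estimate follows. ∎

By (a) and (2), inhibitory electrical coupling delivers each event inverted and at half its height. Laws (b) and (c) saturate for $z_i\ge0$, because $\Gamma(0)>0.92$. A chemical synapse thus responds mainly to the undershoot that follows a spike. The undershoot lowers $x_{i,1}$ in (b) and raises it in (c). Together with Lemma 1, these laws give the four signs observed at moderate coupling in Ref. [3].

## IV. Bidirectional interaction

In Secs. IV–VI the coupling is electrical and $\eta_1,\eta_2>0$. Define

$$\theta=\eta_1/\eta_s,\qquad L_\theta=(1-\theta)L_1+\theta L_2 .$$

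### A. Propagation

We compare the multiplex with the monolayer

$$
\dot X=f(X)-Y-L_\theta X,\qquad \dot Y=BX-cY. \tag{5}
$$

**Theorem 2.** *(a) If $L_1=L_2$ and $\eta_s>M$, the layers synchronize exponentially from every initial state. The compact invariant sets and invariant probability measures of the multiplex are exactly those of the isolated source, copied into both layers.*

*(b) Let $L_1$ be arbitrary and $\theta$ fixed. Start both layers at the initial point of a solution $(X^0,Y^0)$ of (5) in $\mathcal B$. For large $\eta_s$,*
$$\|x_l(t)-X^0(t)\|\le Ce^{Mt}/\eta_s,$$
*where $C$ is independent of $t$ and $\eta_s$.*

*(c) For fixed $\theta$ and large $\eta_s$, every compact hyperbolic invariant set of (5) has an orbit-equivalent continuation in the multiplex. In both layers, the continuation tends to the original set as $\eta_s\to\infty$.*

*Proof.* (a) Here $G=0$, so (4) gives $\dot W\le-2\min(\gamma,c)W$. On the invariant set $W=0$ the interlayer terms vanish.

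(b) Put $X=(1-\theta)x_1+\theta x_2$, and define $Y$ likewise. The interlayer terms cancel because $(1-\theta)\eta_1=\theta\eta_2$. Hence $(X,Y)$ obeys (5) with an added term $O(\|e\|)$, which is $O(1/\eta_s)$ by Lemma 1. The quantity $U=\|X-X^0\|^2+\|B^{-1/2}(Y-Y^0)\|^2$ satisfies $\frac12\dot U\le MU+C'\sqrt U/\eta_s$ and $U(0)=0$. Integration gives the claim.

(c) The variable $e$ is fast, and the critical manifold $e=0$ is normally attracting. By Fenichel's theorem [12], over any compact domain there is a slow manifold whose flow tends in $C^1$ to the product of (5) with $\dot w=-cw$. The given set, placed at $w=0$, is hyperbolic for this product. Hyperbolic sets persist under $C^1$-small perturbations, up to an orbit equivalence close to the identity [13]. ∎

Part (a) contradicts the direction rule. Give layer 1 the same links as the source. Then every symmetric coupling above 0.172 leaves the source's events exactly intact and copies them into layer 1.

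Part (b) gives a counterexample with an uncoupled layer. For $L_1=0$, strong coupling replaces the link weight $\epsilon_2$ by $\theta\epsilon_2$. Take symmetric coupling and $\epsilon_2=0.00256$, a value at which the isolated source was found to spike regularly [2]. By (2), both layers then reproduce any finite record of events of the reference network once $\eta_s$ is large enough. In this case feedback creates the events.

### B. Mitigation

The supra-Laplacian

$$
\mathcal L=\begin{pmatrix}L_1+\eta_1&-\eta_1\\-\eta_2&L_2+\eta_2\end{pmatrix} \tag{6}
$$

is self-adjoint for the product $(1-\theta)\langle u_1,v_1\rangle+\theta\langle u_2,v_2\rangle$, which we use from now on for two-layer vectors. Its quadratic form is

$$\langle u,\mathcal Lu\rangle=(1-\theta)\langle u_1,L_1u_1\rangle+\theta\langle u_2,L_2u_2\rangle+\theta\eta_2\|u_1-u_2\|^2 .$$

Its kernel is spanned by the constant unit vector $\mathbf 1$. Let $\lambda$ be its smallest positive eigenvalue, or any lower bound for that eigenvalue.

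The origin is the only steady state. Indeed, a steady state satisfies $\langle x,f(x)\rangle=\langle x,Bx\rangle/c+\langle x,\mathcal Lx\rangle$, whereas $x_if(x_i)\le x_i^2(1-a)^2/4<x_i^2b_i/c$ for $x_i\neq0$. So the stability of the origin decides whether the network can come to rest.

Let $\bar b$ be the mean of the $b_i$. Let $\beta_i=b_i-\bar b$, repeated in both layers, and put $\sigma^2=\|\beta\|^2$ and $\Delta=\max|\beta_i|$. For $\nu<\lambda$ define

$$R(\nu)=\langle\beta,(\mathcal L-\nu)^{-1}\beta\rangle,$$

with the inverse taken on $\mathbf 1^\perp$. The number $R(0)$ is the power dissipated in the links when the currents $\beta_i$ are injected at the nodes. For $\lambda>2\mu$, set

$$
\tau=\frac{\mu}{\lambda-\mu},\qquad D=\frac{\Delta\tau+2c\mu}{1-\tau},\qquad \rho=\frac{\Delta+D}{\lambda-\mu}. \tag{7}
$$

**Theorem 3.** *Let $\lambda>2\mu$, with $N$, $L_1$ and $L_2$ otherwise arbitrary.*

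*(a) The rest state is exponentially stable if*
$$R(0)>\mu\,(\bar b+D+2c\rho+\rho^2).$$

*(b) The rest state is unstable, and almost no trajectory converges to a steady state, if*
$$R(\mu)<\mu\,(\bar b-D-\min\{c^2,2c\rho\}).$$

The two conditions merge for strong coupling. Replace $\mathcal L$ by $\Lambda\mathcal L$, choose $a$ so that $\mu=m/\Lambda$, and let $\Lambda\to\infty$. Then $D$ and $\rho$ tend to zero. In terms of the unscaled $\mathcal L$, (a) eventually holds if $m<R(0)/\bar b$, and (b) holds if $m>R(0)/\bar b$. The criterion "stable if and only if $R(0)>\mu\bar b$" is therefore asymptotically exact.

For $L_1=0$, the equation $\mathcal L\phi=\beta$ gives $\phi_1=\phi_2+\beta/\eta_1$ and $L_2\phi_2=\beta/\theta$. With $L_2^+$ the pseudoinverse,

$$
R(0)=\Big(1+\frac{\eta_2}{\eta_1}\Big)\langle\beta,L_2^+\beta\rangle+\frac{\eta_2\,\sigma^2}{\eta_1(\eta_1+\eta_2)}. \tag{8}
$$

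Feedback multiplies the source's own dissipation by at least $1+\eta_2/\eta_1$. For $L_1=L_2$, in contrast, $R(0)=\langle\beta,L_2^+\beta\rangle$ for all interlayer strengths.

The proof in Sec. VI uses only that $\mathcal L$ is self-adjoint and nonnegative for a weighted product, with kernel spanned by $\mathbf 1$. It therefore also covers monolayers, and any number of layers whose interlayer couplings satisfy detailed balance.

## V. Robustness of mitigation and its limits

In all the topologies of Ref. [3], a node of layer 1 has weighted degree at most 0.00128, one hundredth of the degree in the source. Part (a) below covers every such graph. It rests on a refinement of Theorem 3(a), given in Lemma 2.

**Theorem 4.** *Consider the reference network.*

*(a) If all weighted degrees in layer 1 are at most $0.00128$, the rest state is exponentially stable whenever*
$$\eta_1\le\eta_2\le2.929\,(\eta_1-0.0329)\quad\text{or}\quad \tfrac23\eta_1\le\eta_2\le1.35\,(\eta_1-0.055).$$
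*In particular, it is stable for all $\eta_1=\eta_2\ge0.05$.*

*(b) For every $L_1$, it is unstable whenever $\eta_2\le0.2928\,(\eta_1-0.1)$.*

*(c) For $L_1=0$ and any fixed $\eta_1$, it is unstable for all sufficiently large $\eta_2$.*

Part (a) establishes stability over the whole range of excitatory amplitude death reported in Ref. [3], and extends it to infinite coupling. Parts (b) and (c) show that amplitude death occupies a bounded range of feedback strengths. For $L_1=0$ and $\eta_1=1$, the rest state is unstable for $\eta_2\le0.26$, stable for $0.67\le\eta_2\le2.83$, and unstable again for large $\eta_2$.

## VI. Mechanism

For the isolated reference source, $R(0)/\bar b=\sigma^2/(K\bar b)\approx0.0042$, which is below $\mu=0.00651$. An uncoupled layer has no links of its own, so its mismatch current must flow through the source. By (8), symmetric coupling raises $R(0)/\bar b$ above $0.0084$, which exceeds $\mu$. We now make this balance rigorous.

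### A. Marginal modes

Consider the linearization at the origin with $\alpha$ replaced by $c+\nu$, where $0\le\nu\le\mu$. Let $s$ be an eigenvalue with $\mathrm{Re}\,s\ge0$, and put $p=s+c$. Eliminating $y=Bx/p$ gives

$$(p-2c-\nu+B/p+\mathcal L)x=0 .$$

Let $b_*=\langle x,Bx\rangle/\|x\|^2$ and $\ell=\langle x,\mathcal Lx\rangle/\|x\|^2$. Then

$$
p+b_*/p=2c+\nu-\ell . \tag{9}
$$

If $p$ is not real, the imaginary and real parts of (9) give

$$|p|^2=b_*,\qquad 2\,\mathrm{Re}\,s=\nu-\ell .$$

The growth rate is thus half the difference between the gain $\nu$ and the dissipation $\ell$.

The value $s=0$ never occurs, since it would give $b_*\le c\alpha$.

At $\nu=0$ the linearization is stable. A real $p$ is excluded because $p+b_*/p\ge2\sqrt{b_*}>2c$. A nonreal $p$ forces $\ell=0$. Then $x$ is constant, and the eigenvalue equation makes all the $b_i$ equal, contrary to assumption.

Define

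$$\kappa=\frac{\langle\beta,L_\theta\beta\rangle}{\sigma^2},\qquad q=\frac1{N\sigma^2}\sum_{i=1}^N\beta_i^4-\sigma^2 .$$

**Lemma 2.** *Let $\lambda>2\mu$ and $0<\nu\le\mu$. Suppose there is an eigenvalue on the imaginary axis, and put $d=b_*-\bar b$. Then*

$$
-D\le d\le\frac{\max\{0,\Delta\tau-2c\mu\}}{1-\tau}\le D, \tag{10}
$$

$$
\bar b-D-\min\{c^2,2c\rho\}\le\frac{R(\nu)}{\nu}\le\bar b+D+2c\rho+\rho^2 . \tag{11}
$$

*If $\sum_i\beta_i^3=0$, then also*

$$
\sigma^2\le\nu\Big[(\bar b+d)(\kappa-\nu)-2cd+\frac{q+d^2}{\lambda-\nu}\Big]. \tag{12}
$$

*Proof.* We have $\mathrm{Re}\,p=c$, $|p|^2=b_*$ and $\ell=\nu$. The eigenvalue equation becomes

$$p(\mathcal L-\nu)x+(\beta-d)x=0,$$

where $\beta$ acts by multiplication. Since $\ell<\lambda$, the vector $x$ is not orthogonal to $\mathbf 1$. Normalize it as $x=\mathbf 1+u$ with $u\perp\mathbf 1$.

Let $Q$ be the orthogonal projection onto $\mathbf 1^\perp$. On that space put $A=\mathcal L-\nu\ge\lambda-\nu$ and $H=Q(\beta-d)Q$. The identity $\ell=\nu$ and the two components of the eigenvalue equation read

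$$
\langle u,Au\rangle=\nu,\qquad \langle\beta,u\rangle=d+p\nu,\qquad (pA+H)u=-\beta . \tag{13}
$$

The first relation gives $\|u\|^2\le\nu/(\lambda-\nu)\le\tau\nu/\mu$.

*Proof of (10).* By the definition of $d$, we have $\langle x,(\beta-d)x\rangle=0$. Expanding this and using the second relation in (13) gives

$$
d\,(1-\|u\|^2)=-2c\nu-\langle u,\beta u\rangle . \tag{14}
$$

Since $|\langle u,\beta u\rangle|\le\Delta\tau\nu/\mu$, we obtain (10).

*Proof of (11).* Put $v=A^{1/2}u$ and $S=A^{-1/2}HA^{-1/2}$. Then $\|v\|^2=\nu$, the operator $S$ is self-adjoint, and $\|S\|\le\rho$. The third relation in (13) becomes $(p+S)v=-A^{-1/2}\beta$, so

$$R(\nu)=\|(p+S)v\|^2 .$$

For real $\zeta$ with $|\zeta|\le\rho$, the number $|p+\zeta|^2=b_*+2c\zeta+\zeta^2$ lies between $b_*-\min\{c^2,2c\rho\}$ and $b_*+2c\rho+\rho^2$. The spectral theorem and (10) now give (11).

*Proof of (12).* Pair the third relation in (13) with $\beta$ and apply the Cauchy–Schwarz inequality:

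$$
\sigma^4\le\nu\,\|A^{-1/2}(\bar pA+H)\beta\|^2
\le\nu\Big[b_*\langle\beta,A\beta\rangle+2c\langle\beta,H\beta\rangle+\frac{\|H\beta\|^2}{\lambda-\nu}\Big].
$$

Because $\beta$ is the same in both layers, $\langle\beta,A\beta\rangle=(\kappa-\nu)\sigma^2$. Moreover, $H\beta=\beta^2-\sigma^2\mathbf 1-d\beta$. When the third moment vanishes, this gives $\langle\beta,H\beta\rangle=-d\sigma^2$ and $\|H\beta\|^2=(q+d^2)\sigma^2$. Division by $\sigma^2$ yields (12). ∎

The lemma can be checked against the continuation results of Ref. [2]. For a monolayer of two neurons, (12) is an equality, $q=0$, and (14) gives $d=-2c\mu/(1-\tau)$. Their pair has $\mu=0.005794$, $\bar b=0.01$, $c=0.02$ and $\sigma=0.0035$, with a Hopf point at $\lambda=\kappa=2\times0.110687$. At that point both sides of (12) equal $1.2250\times10^{-5}$.

### B. Proof of Theorem 3

(a) Increase $\nu$ from $0$, where the linearization is stable, to $\mu$. Since $R(\nu)\ge R(0)$, the hypothesis contradicts the upper bound in (11) for every $\nu\in(0,\mu]$. No eigenvalue reaches the imaginary axis, so stability persists.

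(b) Keep $\nu=\mu$ and replace $\beta$ by $t\beta$, with $0\le t\le1$. This replaces $R$ by $t^2R$ and does not increase $D$ or $\rho$. The derivation of (11) remains valid, including at $t=0$. The hypothesis contradicts the lower bound in (11) for every $t$, so no eigenvalue lies on the imaginary axis.

At $t=0$ the constant mode obeys $s^2-\mu s+\bar b-\alpha c=0$, whose roots have positive real part. Hence the origin is hyperbolic and unstable at $t=1$. Its stable manifold has measure zero, and there is no other steady state. ∎

### C. Proof of Theorem 4

For the reference network,

$$\bar b=0.01,\qquad \Delta=0.004,\qquad \sigma^2=5.44\times10^{-6},\qquad q=4.35072\times10^{-6},$$

and $\sum_i\beta_i^3=0$.

We first bound the spectral gap. Let $L_1=0$. On vectors that are constant in each layer, $\mathcal L$ has eigenvalues $0$ and $\eta_s$. On the complementary subspace it acts as

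$$\begin{pmatrix}\eta_1&-\eta_1\\-\eta_2&\eta_2+K\end{pmatrix}.$$

For $0<\lambda_0<K$, subtract $\lambda_0$ from this matrix and examine the determinant and trace. The gap is at least $\lambda_0$ provided that

$$
\eta_2\le(K-\lambda_0)(\eta_1-\lambda_0)/\lambda_0 . \tag{15}
$$

Adding any $L_1\ge0$ cannot decrease the gap.

(a) The degree bound gives $\|L_1\|\le0.00256$, so $\kappa\le\theta K+0.00256(1-\theta)$. In the two regions we have $\theta\le\frac12$ and $\theta\le\frac35$, respectively. Thus $\kappa\le\kappa_0$, and (15) holds, with the values in the table below. Equation (10), with $\lambda=\lambda_0$, gives the stated ranges of $d$.

Suppose an eigenvalue is imaginary for some $\nu\in(0,\mu]$. In (12) we may replace $\kappa$ and $\lambda$ by $\kappa_0$ and $\lambda_0$. For fixed $d$, the right side then increases with $\nu$, because

$$(\bar b+d)(\kappa_0-2\nu)-2cd>0.008\times0.05-0.04\times0.001>0 .$$

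Therefore

$$\frac{\sigma^2}{\mu}\le F(d):=(\bar b+d)(\kappa_0-\mu)-2cd+\frac{q+d^2}{\lambda_0-\mu}.$$

The function $F$ is convex, so it suffices to evaluate it at the endpoints.

| Region | $\lambda_0$ | $\kappa_0$ | Range of $10^3d$ | Upper bounds for $10^4F$ at the endpoints |
|---|---|---|---|---|
| First | 0.0329 | 0.066 | $[-1.66,\ 0.97]$ | 8.32, 8.15 |
| Second | 0.055 | 0.079 | $[-0.93,\ 0.32]$ | 8.03, 8.28 |

Since $\sigma^2/\mu>8.35\times10^{-4}$, we have a contradiction. Stability at $\nu=0$ thus persists to $\nu=\mu$.

(b) By (15) we may take $\lambda=0.1$, which gives $D<5.8\times10^{-4}$. Then

$$R(\mu)\le\frac{\sigma^2}{0.1-\mu}<5.82\times10^{-5}<5.87\times10^{-5}<\mu(\bar b-D-c^2),$$

and Theorem 3(b) applies.

(c) Let $Z(s)=s-\alpha+B/(s+c)$. Eliminating $x_2=(Z+\eta_1)x_1/\eta_1$ gives the characteristic equation

$$\det\big[Z+\eta_2^{-1}(Z+L_2)(Z+\eta_1)\big]=0 .$$

As $\eta_2\to\infty$, the left side converges locally uniformly on $\mathrm{Re}\,s>0$ to $\det Z(s)$. This limit vanishes at the unstable eigenvalues of the isolated neurons. By Hurwitz's theorem, zeros with positive real part remain for large $\eta_2$. ∎

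## VII. Conclusion

The direction of interlayer coupling does not decide the fate of extreme events. With electrical synapses, feedback produces amplitude death by increasing the power that mismatch dissipates in the links. The outcome depends on the ratio $\eta_2/\eta_1$ and on the links of both layers. The mitigation found in Ref. [3] occurs because symmetric coupling to an almost unlinked layer roughly doubles this dissipation. Other ratios leave the rest state unstable, and other link weights preserve or create the events.

Some questions remain open. The existence of EE in the reference monolayer is a numerical finding [1,2], and our propagation results transfer those events without proving that they exist. With unequal layers and feedback, persistence for infinite time requires the hyperbolicity assumed in Theorem 2(c). The stability in Theorems 3 and 4 is local, and gaps remain between the regions proved stable and unstable. Inhibitory electrical feedback has not been treated.

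## Appendix: Bidirectional chemical coupling

The direction rule also fails for chemical synapses.

**Proposition.** *Let the coupling be chemical and $\eta_1=\eta_2=-g$. For large $g$ there is an open set of initial states from which layer 1 obeys the law of Theorem 1(c). From these states, layer 2 stays within $Cg\,e^{Mt-k\sqrt g}$ of the isolated source trajectory with the same initial state. The constants $C,k>0$ are independent of $g$ and $t$.*

*Proof.* Take layer 2 in $\mathcal B$ and layer 1 in the tube used for Theorem 1(c). There $x_{i,1}\le-\frac12\sqrt{g\Gamma_0}$, so the feedback current satisfies

$$|g(V-x_{i,2})\Gamma(x_{i,1})|\le g(V+r)\,e^{5/2-5\sqrt{g\Gamma_0}} .$$

This tends to zero as $g\to\infty$. The inequalities on the $x$ faces of $\mathcal B$ are strict, so for large $g$ the flow cannot leave through them, and $\dot x_2$ remains bounded. The proof of Theorem 1 used only the bounds on $x_2$ and $\dot x_2$, so the tube is invariant and law (c) holds. The energy estimate in the proof of Theorem 2(b), with the feedback current as forcing, gives the bound for layer 2. ∎

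Strong mutual inhibition can therefore silence the feedback. The unchanged source then keeps its record of events for times of order $\sqrt g$ and transmits its activity to layer 1, although the coupling is symmetric.
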